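# Solitary waves and their stability within the Cubic Vortical Whitham equation

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work we consider the Cubic Vortical Whitham (CV-Whitham) equation with negative cubic nonlinearity. Simulations by Flamarion and Pelinovsky suggest that its waves behave like those of the Gardner equation and that its thick solitons stay below the Gardner limiting amplitude. We prove a form of this statement for all supercritical solitary waves, with no smallness assumption on the wave. A solitary wave of speed $c>0$ exists exactly when $c<1/6$, as in the Gardner equation. It is unique, log-concave and lower than the limiting amplitude, and its momentum increases with $c$. Every one of these waves is asymptotically stable. A small disturbance that decays exponentially ahead of the wave changes only its speed and phase, and the remainder leaves it at an exponential rate. This holds for all time for vanishing viscosity solutions, so wave breaking need not be excluded.

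## 1. Introduction

The Korteweg–de Vries (KdV) equation describes weakly nonlinear long waves. When cubic nonlinearity matters, it is replaced by the Gardner equation
$$u_t+uu_x+\beta u^2u_x+u_{xxx}=0 .$$
For $\beta=-1$ the Gardner solitons are
$$\frac{6c}{1+\sqrt{1-6c}\,\cosh(\sqrt c\,(x-ct))},\qquad 0<c<\tfrac16 .\tag{1}$$
Their height is $1-\sqrt{1-6c}$. As $c\to1/6$ they become table-top waves with the limiting amplitude $1$.

The CV-Whitham equation [2, 3] keeps the full linear dispersion of water waves. In the scaling of [1] it reads
$$u_t-6u_x+uu_x+\beta u^2u_x+K*u_x=0,\qquad \widehat K(k)=6\sqrt{\frac{\tanh k}{k}} .\tag{2}$$
Carter et al. [3] computed periodic waves and their spectra, and Kalisch et al. [4] observed breathers in the purely cubic case. Flamarion and Pelinovsky [1] simulated pulses and boxes. For $\beta=-1$ they found that the two models agree up to a small phase lag, and that wide pulses produce thick solitons no higher than $1$.

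The rigorous stability theory for solitary waves of Whitham type mostly concerns small waves. Ehrnström, Groves and Wahlén [5] proved conditional stability of a set of small solitary waves, and Stefanov and Wright [6] proved spectral stability of small waves. For the quadratic Whitham equation, large waves were constructed in [7, 8], and Cadiot [9] gave computer-assisted proofs of spectral stability for particular waves. The steady equation is a nonlocal bistable equation, whose pulses were studied for regular kernels by Chmaj and Ren [10]. Asymptotic stability is known for local KdV-type equations [11–13] and for the Benjamin–Ono equation [14]. We know of no such result for a full family of solitary waves of Whitham type.

The aim of this work is to obtain one for (2) with $\beta=-1$. Theorem 1 classifies the supercritical solitary waves and verifies the Vakhitov–Kolokolov condition for all of them. Theorem 2 proves that all of them are asymptotically stable. The exponential weights come from Pego and Weinstein [11], and the virial weight $-Q'/Q$ comes from Martel [12] and Martel and Merle [13]. We show that their virial identity has an exact nonlocal counterpart for log-concave waves. Log-concavity and the growth of the momentum are then carried from (1) to (2) by a deformation of the kernel.

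The article is organized as follows. Section 2 collects the analytical methods. Section 3 treats the solitary waves and Section 4 the evolution of disturbances. Conclusions are given in Section 5.

## 2. Analytical methods

### 2.1 The kernel

From now on $\beta=-1$. We write (2) as
$$u_t+(f(u)-Au)_x=0,\qquad f(u)=\frac{u^2}2-\frac{u^3}3,\qquad Au=mu-K*u,$$
where $m=\int K=6$. The symbol of $A$ is denoted by $a(k)$. A *solitary wave* of speed $c>0$ is a nonzero continuous function $Q$, tending to zero at $\pm\infty$, such that $AQ+cQ=f(Q)$. Equivalently,
$$K*Q=g(Q),\qquad g(u)=(m+c)u-f(u),\qquad g'\ge m-\tfrac14 .\tag{3}$$
The linearized operator is $\mathcal L=A+c-f'(Q)=g'(Q)-K*$.

Ehrnström and Wahlén [15, Section 2] proved that
$$K(x)=\int_{\pi/2}^\infty e^{-s|x|}\,d\sigma(s)\tag{4}$$
with a positive, absolutely continuous measure $\sigma$. They also proved that $K$ is a multiple of $|x|^{-1/2}$ plus an analytic function. The expansion of $\widehat K$ at zero gives $\int x^2K=2$, and (4) gives
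$$|K'|\ge\tfrac\pi2K,\qquad K(r+t)\le e^{-\pi t/2}K(r)\quad(r,t>0).\tag{5}$$
Whenever $K'$ appears in an integral below, another factor vanishes at its singularity. These integrals converge absolutely and may be integrated by parts.

In Sections 2 and 3 we allow $K$ to be replaced by $\epsilon^{-3}K(x/\epsilon)$ with $0<\epsilon\le1$. Then $m=6/\epsilon^2$, the symbol becomes $\epsilon^{-2}a(\epsilon k)$, and (4), (5) and $\int x^2K=2$ remain true. For $\epsilon=0$ we put $a(k)=k^2$, which is the Gardner case. We omit $\epsilon$ from the notation.

### 2.2 The resolvent

Let $0<c<3/16$. For $0<\gamma<\pi/2$ we have $-a(i\gamma)=\int K(\cosh\gamma x-1)\ge\gamma^2$. Hence $c+a(i\mu)=0$ has exactly one root $\mu=\mu(c)$ in this interval, and $\mu\le\sqrt c$.

By (4), $a(k)=\int 2k^2s^{-1}(k^2+s^2)^{-1}d\sigma$ is a complete Bernstein function of $k^2$. Therefore $1/(c+a)$ is a Stieltjes function of $k^2$ [16, Theorem 7.3]. Its only singularity in $k^2>-\pi^2/4$ is the pole at $-\mu^2$. Thus
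$$\frac1{c+a(k)}=\frac{\rho}{k^2+\mu^2}+\widehat R(k),$$
where $R$ is an even positive measure with $\int e^{\gamma x}dR<\infty$ for $\gamma<\pi/2$. We have $0<\rho\le1$, because $a$ is concave in $k^2$ with slope one at zero.

Let $\mathcal G=(A+c)^{-1}$ and $Y_\gamma=e^{-\gamma x}L^\infty$. For bounded $F\in Y_\gamma$ with $\mu<\gamma\le3/2$,
$$\mathcal GF=\theta(F)e^{-\mu x}+\mathcal G^+F,\tag{6}$$
where
$$\theta(F)=\frac\rho{2\mu}\int e^{\mu y}F\,dy,\qquad \mathcal G^+F=R*F-\frac\rho\mu\int_x^\infty\sinh(\mu(y-x))F(y)\,dy .$$
Since $c+a(i\gamma)<0$, we have $\widehat R(i\gamma)\le\rho/(\gamma^2-\mu^2)$. It follows that
$$\|\mathcal G^+\|_{Y_\gamma\to Y_\gamma}\le\frac2{\gamma^2-\mu^2},\qquad \mathcal G^+e^{-\gamma x}=\frac{e^{-\gamma x}}{c+a(i\gamma)} .\tag{7}$$
For $\gamma=3/2$ this norm is at most $32/33$.

We also use the following decay principle. Suppose that $z$ is bounded and $z=\mathcal G(Vz+F)$, where $V$ is bounded and tends to zero at $\pm\infty$, and $F=O(e^{-\gamma|x|})$ with $\gamma<\mu$. Then $z=O(e^{-\gamma|x|})$. Indeed, $\mathcal G$ is bounded in the norms $\sup e^{\gamma\min(|x|,N)}|z|$ uniformly in $N$, and $V$ is the sum of a small function and a compactly supported one.

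## 3. Solitary waves with negative cubic nonlinearity

The Gardner solitons (1) are log-concave, and their momentum grows with the speed. The CV-Whitham waves have the same properties and the same limiting values.

**Theorem 1.** *Let $\beta=-1$ and $c>0$. Equation (2) has a solitary wave of speed $c$ if and only if $c<1/6$. The wave is unique up to translation. It has an even translate $Q_c$, which is smooth in $x$ and $c$ and satisfies:*

1. *$Q_c>0$ and $(\log Q_c)''<0$;*
2. *$1-\sqrt{1-6c}<Q_c(0)<1$, and $Q_c\to1$ locally uniformly as $c\to1/6$;*
3. *$\frac d{dc}\int Q_c^2\,dx>0$;*
4. *$\mathcal L$ has one simple negative eigenvalue and kernel spanned by $Q_c'$, and the rest of its spectrum is positive and bounded away from zero.*

### 3.1 Uniqueness

The first step is to match tails, an idea that goes back to Diekmann and Kaper [17].

**Lemma 1.** *A solitary wave is smooth, with $0<Q<3/2$ and $c<3/16$. It is unique up to translation, and $\ker\mathcal L=\operatorname{span}Q'$. There are $\theta_1,\theta_2>0$ such that*
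$$Q=\theta_1e^{-\mu x}-\theta_2e^{-2\mu x}+O(e^{-5\mu x/2}),\qquad x\to+\infty,\tag{8}$$
*and this expansion may be differentiated.*

*Proof.* Convolution with $K$ gains half a derivative, so (3) gives smoothness. At a negative minimum we would have $AQ+cQ<0<f(Q)$. Hence $Q\ge0$, and then $Q>0$ by (3). At the maximum, $Q/2-Q^2/3>c$. This gives $Q<3/2$ and $c<3/16$. In particular $f(Q)>0$ and $|f'(Q)|\le3/4$.

The decay principle applies to $Q=\mathcal Gf(Q)$ and to the differentiated equations. By (6), $Q=\theta_1e^{-\mu x}+O(e^{-3\mu x/2})$ with $\theta_1=\theta(f(Q))>0$. Thus $f(Q)-\frac12\theta_1^2e^{-2\mu x}\in Y_{5\mu/2}$. Now (7) gives (8), with
$$\theta_2=-\frac{\theta_1^2}{2(c+a(2i\mu))}>0 .$$
The same argument applies to the derivatives.

Next let $z=\mathcal G(Vz)$ be exponentially decaying, with $|V|\le3/4$ and $V=O(e^{-\mu|x|})$. Suppose that $\theta(Vz)=0$. Then $z=\mathcal G^+(Vz)$. Each use of this equation improves the decay rate at $+\infty$ by $\mu$, until $z\in Y_{3/2}$. Then (7) forces $z=0$.

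Apply this to the difference of two waves, translated so that their coefficients $\theta_1$ agree. This gives uniqueness. Apply it also to an element of $\ker\mathcal L$ minus a suitable multiple of $Q'$. This identifies the kernel. ∎

Since $Q(-x)$ is also a solitary wave, $Q$ has an even translate. We always choose that translate.

The symbol of $\mathcal G-(m+c)^{-1}$ tends to zero at infinity. Hence $1-\mathcal Gf'(Q)$ is a compact perturbation of multiplication by $1-f'(Q)/(m+c)\ge23/24$. By Lemma 1 it is invertible on even functions.

The operator $\mathcal G$ is norm-continuous in $\epsilon\in[0,1]$. The implicit function theorem therefore continues every wave locally in $H^s$, continuously in $\epsilon$ and smoothly in $c$. It also applies in $e^{-\alpha|x|}H^s$ for $\alpha<\mu$. Put
$$Z=\partial_cQ=-\mathcal L^{-1}Q,\qquad p=-Q'/Q,\qquad \omega=Q'Z'-Q''Z .$$

Applying (6) to $Z=\mathcal G(f'(Q)Z-Q)$ gives
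$$Z=\Big(-\frac{\rho\theta_1}{2\mu}x+\theta_3\Big)e^{-\mu x}+O(e^{-3\mu x/2}),$$
and the corresponding expansion of $Z'$. Consequently, as $x\to+\infty$,
$$p\to\mu,\qquad p'\sim\frac{\mu^2\theta_2}{\theta_1}e^{-\mu x},\qquad \omega\sim\frac\rho2\theta_1^2e^{-2\mu x},\qquad \frac Z{Q'}\to+\infty .\tag{9}$$
The bounds of Section 2.2 are locally uniform in $\epsilon$, so (9) is locally uniform along the continuation. In the rest of Section 3, the lemmas concern $\epsilon>0$.

### 3.2 Limiting speed and amplitude

**Lemma 2.** *We have $(1-Q(0))^2<1-6c$. In particular $c<1/6$, so $\mu<0.41$.*

*Proof.* Let $V_s=s^2(s^2-\partial_x^2)^{-1}Q$. Then $Q-V_s=-V_s''/s^2$ and $AQ=\int\frac2s(Q-V_s)\,d\sigma$. Since $V_s'(0)=0$,
$$\int_0^\infty Q'(Q-V_s)\,dx=-\tfrac12\big(Q(0)-V_s(0)\big)^2 .$$
Multiply the steady equation by $Q'$ and integrate over $(0,\infty)$. We obtain
$$\frac{Q(0)^2}{12}\Big[(1-Q(0))^2-(1-6c)\Big]=-\int\big(Q(0)-V_s(0)\big)^2\,\frac{d\sigma}s .$$
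If the right side vanished, then $s\int_0^\infty e^{-sx}Q\,dx=Q(0)$ on a set of $s$ of positive measure. By analyticity in $s$, $Q$ would be constant. ∎

For an even kernel $J$ define
$$\mathcal I_J(x)=\int_x^\infty\big(Q\,J*Q'-Q'\,J*Q\big)=\iint_{y<x<z}J(z-y)Q(y)Q(z)\big(p(z)-p(y)\big)\,dy\,dz .\tag{10}$$
The two expressions agree because the contribution of $(x,\infty)^2$ cancels by antisymmetry. For $J=K$, equation (3) evaluates the first expression:
$$\mathcal I_K=\tfrac16Q^3(1-Q).\tag{11}$$

**Lemma 3.** *If $p'\ge0$, then $Q<1$ and $p'>0$ everywhere.*

*Proof.* Here $p$ increases from $-\mu$ to $\mu$. So $\mathcal I_K(0)>0$, and (11) gives $Q\le Q(0)<1$.

Fix $x$ and put $p_0=p(x)$. Since $Q(p-p_0)=-(\partial+p_0)Q$, equation (3) gives
$$\int(K'+p_0K)(x-y)\,Q(y)\big(p(y)-p_0\big)\,dy=-(\partial+p_0)^2g(Q)=g'(Q)Qp'+p^2Q^2\big(\tfrac12-\tfrac43Q\big),$$
where the last two expressions are evaluated at $x$. By (5), the left side is at least $(\frac\pi2-\mu)I$, where
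$$I=\int K(x-y)Q(y)\,|p(y)-p_0|\,dy .$$

In (10), split $p(z)-p(y)=(p(z)-p_0)+(p_0-p(y))$. In each term, integrate out the variable on which the bracket does not depend. By (5) and $|p|\le\mu$, this gives $\mathcal I_K(x)\le Q(x)I/(\frac\pi2-\mu)$.

Since $\frac\pi2-\mu>1$ and $p^2\le1/6$, we conclude that
$$g'(Q)Qp'\ge\tfrac16Q^2(1-Q)-\tfrac1{12}Q^2(1-Q)>0 .\qquad∎$$

### 3.3 Growth of the momentum

**Lemma 4.** *If $p'>0$ and $\omega\ge0$, then $\omega>0$ everywhere.*

*Proof.* The odd function $\chi=Z/Q'$ has derivative $\omega/Q'^2$. So it is nondecreasing on each half-line.

We have $\omega(0)=-Q''(0)Z(0)$ and $Q''(0)<0$, so $Z(0)\ge0$. If $Z(0)=0$, then $\chi(0^+)=0$ and hence $Z\le0$ everywhere. But $\mathcal LZ=-Q$ would give $K*Z(0)=Q(0)>0$. Therefore $Z(0)>0$ and $\omega(0)>0$. By (9), $\chi$ runs from $-\infty$ to $+\infty$ on each half-line.

Suppose that $\omega(x_0)=0$ with $x_0>0$. The function $z=Z-\chi(x_0)Q'$ satisfies $\mathcal Lz=-Q$ and $z(x_0)=z'(x_0)=0$. For some $x_1<0$ it is nonnegative on $(x_1,x_0)$ and nonpositive outside this interval. Put
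$$I_s^-=\int_{-\infty}^{x_0}e^{-s(x_0-y)}z\,dy,\qquad I_s^+=\int_{x_0}^\infty e^{-s(y-x_0)}z\,dy\le0 .$$
Evaluating $K*z=g'(Q)z+Q$ and its derivative at $x_0$ gives
$$Q(x_0)=\int(I_s^-+I_s^+)\,d\sigma,\qquad -Q'(x_0)=\int s\,(I_s^--I_s^+)\,d\sigma .$$

The function $e^{s(x_0-x_1)}I_s^-$ is nondecreasing in $s$, because $(y-x_1)z(y)\ge0$ for $y<x_0$. Also $\int I_s^-d\sigma\ge Q(x_0)>0$. Hence there is $s_*\ge\pi/2$ with $(s-s_*)I_s^-\ge0$ for all $s\ge\pi/2$. It follows that
$$-Q'(x_0)\ge s_*\int I_s^-d\sigma\ge\tfrac\pi2Q(x_0).$$
This contradicts $p\le\mu$. ∎

**Lemma 5.** *If $p'>0$ and $\omega>0$, then $\langle Q,Z\rangle\ne0$.*

*Proof.* We first show that
$$\mathcal I_{|xK'|}\ge\tfrac32\,\mathcal I_K .\tag{12}$$
Write $\mathcal I_J(x)=\int_0^\infty J(r)\,rB(r)\,dr$, where
$$B(r)=\int_0^1Q(y)Q(z)\big(p(z)-p(y)\big)\,dt,\qquad y=x-tr,\quad z=x+(1-t)r .$$
The last factor increases with $r$, and $|p|\le\mu$. So $B\ge0$ and $B'\ge-\mu B$. Integration by parts and (5) give
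$$\mathcal I_{|xK'|}=\int_0^\infty K\,(2rB+r^2B')\,dr\ge2\,\mathcal I_K-\frac{2\mu}\pi\,\mathcal I_{|xK'|}.$$
Since $2\mu/\pi<1/3$, this proves (12).

Now put $J=K-|xK'|=(xK)'$ and
$$\psi=\mathcal L(2xQ'+Q)=2J*Q-\tfrac12Q^2+\tfrac23Q^3 .$$
Then $\langle Z,\psi\rangle=-\langle Q,2xQ'+Q\rangle=0$.

Let $\Gamma(x)=-\int_x^\infty Q'\psi$. The derivative of $Q\psi-2\Gamma$ is $Q\psi'-Q'\psi$. Hence (10)–(12) give
$$Q\psi-2\Gamma=-2\,\mathcal I_J-\tfrac16Q^3(1-2Q)\ge\mathcal I_K-\tfrac16Q^3(1-2Q)=\tfrac16Q^4>0 .$$
Therefore $(\Gamma/Q^2)'=Q'Q^{-3}(Q\psi-2\Gamma)<0$ for $x>0$.

Choose $\lambda$ so that $\Gamma_\lambda=\Gamma-\lambda Q^2/2$ vanishes at zero. Then $\Gamma_\lambda<0$ on $(0,\infty)$ and $\Gamma_\lambda'=Q'(\psi-\lambda Q)$. Thus
$$-\lambda\int_0^\infty QZ=\int_0^\infty\chi\,\Gamma_\lambda'=-\int_0^\infty\chi'\,\Gamma_\lambda>0 .$$
There are no boundary terms. Near zero, $\chi=O(1/x)$ and $\Gamma_\lambda=O(x^2)$. At infinity, $\chi$ grows linearly and $\Gamma_\lambda$ decays exponentially. ∎

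### 3.4 Continuation from the Gardner soliton

*Proof of Theorem 1.* Lemmas 1 and 2 give uniqueness and the necessity of $c<1/6$. Fix $c\in(0,1/6)$. Let $S$ be the set of $\epsilon\in[0,1]$ for which there is a wave with $p'>0$ and $\omega>0$.

For the wave (1), direct calculation gives
$$p'=\tfrac16Q(1-Q),\qquad\omega=\tfrac12Q^2,\qquad\langle Q,Z\rangle=\frac{18\sqrt c}{1-6c}.$$
Hence $0\in S$. The set $S$ is open: both inequalities persist on compact intervals by continuity, and in the tails by (9).

To see that $S$ is closed, let $\epsilon_n\in S$ tend to $\epsilon>0$. The waves $Q_n$ lie in $(0,1)$, are bounded in every $C^j$ by (3), and satisfy $|p_n|\le\sqrt c$. A subsequence converges locally to an even, positive, log-concave solution $Q$ of (3). By Lemma 2, $1-\sqrt{1-6c}\le Q(0)\le1$.

On this interval $f(u)>cu$, so $Q$ is not constant. Being even and log-concave, it tends to zero, so it is a solitary wave. By uniqueness, the $Q_n$ belong to its local continuation for large $n$. Thus $p'\ge0$ and $\omega\ge0$, and Lemmas 3 and 4 give $\epsilon\in S$.

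Therefore $S=[0,1]$, which proves existence and item 1. By Lemma 5, the continuous function $\epsilon\mapsto\langle Q,Z\rangle$ never vanishes. This proves item 3.

The self-adjoint operators $1-\mathcal G^{1/2}f'(Q)\mathcal G^{1/2}$ are congruent to $\mathcal L$ and norm-continuous in $\epsilon$. Their essential spectrum lies in $[23/24,\infty)$, and their kernel is one-dimensional. So their number of negative eigenvalues is constant. At $\epsilon=0$ it equals one, by Sturm's theorem. This proves item 4.

The bounds in item 2 follow from Lemmas 2 and 3. Any local limit $Q$ as $c\to1/6$ has maximum $Q(0)=1$, and $AQ(0)=f(1)-\frac16=0$. Since $K>0$, this forces $Q\equiv1$. ∎

## 4. Evolution of disturbances

From now on $\epsilon=1$. Gardner solutions stay smooth, whereas solutions of Whitham-type equations may break. To obtain statements for all time, we use the regularization
$$u_t+(f(u)-Au)_x=\nu u_{xx},\qquad u(0)=u_0\in H^2,\qquad\nu>0.\tag{13}$$

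Its solution $u^\nu$ is global. Indeed, the $L^2$ identity bounds $\nu\int\|u_x\|_2^2\,dt$, hence $\int\|u\|_\infty^4\,dt$ for fixed $\nu$, and this closes the $H^1$ estimate. The usual weighted energy estimate shows that the condition $e^{\alpha x}u\in L^2$ persists for $0<\alpha<\pi/2$.

By (17) below, $u^\nu$ is bounded in $L^2\cap L^4$ on bounded time intervals, uniformly in $\nu\le1$. It is therefore also equicontinuous in $H^{-2}$. So along some sequence $\nu\to0$, $u^\nu(t)$ converges weakly in $L^2$ for every $t$. We call any such limit a *vanishing viscosity solution*.

This limit equals the classical $H^2$ solution $u$ for as long as the latter exists. While $\|u^\nu-u\|_{W^{1,\infty}}\le1$, energy estimates bound $u^\nu$ in $H^2$ and give $\|u^\nu-u\|_2=O(\nu)$. Interpolation then closes the argument.

**Theorem 2.** *Let $0<c<1/6$ and $0<\alpha<\mu(c)$. There are $\delta_0,b,C>0$ with the following property. Suppose that $u_0\in H^2$ and*
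$$\delta=\|u_0-Q_c\|_2+\|u_0-Q_c\|_4\le\delta_0 .$$
*Then every vanishing viscosity solution satisfies, for all $t\ge0$,*
$$\inf_{y}\Big(\|u(t,\cdot+y)-Q_c\|_2^2+\|u(t,\cdot+y)-Q_c\|_4^4\Big)\le C\delta .$$
*If also $e^{\alpha x}u_0\in L^2$, there are constants $c_+,y_+,C'$ such that $|c_+-c|\le C\sqrt\delta$ and*
$$\big\|e^{\alpha x}\big(u(t,x+c_+t+y_+)-Q_{c_+}(x)\big)\big\|_2\le C'e^{-bt},\qquad t\ge0 .$$

The slope and the weighted norm of the disturbance need not be small.

We write $Q=Q_c$ and let $X^j$ be the space with norm $|v|_j=\|e^{\alpha x}v\|_{H^j}$. Items 3 and 4 of Theorem 1 imply the standard coercivity estimate [18]: for some $\kappa>0$,
$$\langle\mathcal Lv,v\rangle\ge\kappa\|v\|_2^2-C|\langle v,Q\rangle|^2-C|\langle v,Q'\rangle|^2 .\tag{14}$$

### 4.1 Linear disturbances

**Lemma 6 (virial identity).** *Put $N(x,y)=|K'(x-y)|\,|p(x)-p(y)|$. For $w\in H^1$,*
$$-\operatorname{Re}\langle\mathcal Lw',pw\rangle=\frac14\iint N(x,y)Q(x)Q(y)\left|\frac{w(x)}{Q(x)}-\frac{w(y)}{Q(y)}\right|^2dx\,dy .$$

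*Proof.* Since $p$ is increasing, $N=-K'(x-y)(p(x)-p(y))$. Integration by parts and symmetrization turn the left side into
$$\frac12\int\big(pg'(Q)\big)'|w|^2-\frac12\iint N\operatorname{Re}\big(w(x)\overline{w(y)}\big).$$
From $K*Q'=g'(Q)Q'$ and $Q'=-pQ$ we get
$$\int N(x,y)Q(y)\,dy=-p\,K*Q'-(K*Q')'=\big(pg'(Q)\big)'Q .$$
Substitute this in the first term and complete the square. ∎

**Lemma 7.** *Let $\mathcal A=\partial_x\mathcal L$ act in $X^0$. Zero is an isolated eigenvalue with generalized eigenspace $\operatorname{span}\{Q',Z\}$. If $\Pi$ is the complementary spectral projection, then for some $b_1>0$,*
$$|e^{t\mathcal A}\Pi v|_{-2}\le Ce^{-b_1t}|v|_{-2}.$$

*Proof.* **Essential spectrum.** Use the equivalent norm $\int\varphi|v|^2$, where
$$\varphi(x)=\exp\Big(2\alpha x+\int_{-\infty}^xQ\Big).$$
Integration by parts gives
$$\operatorname{Re}\langle\mathcal Av,\varphi v\rangle=-\frac12\int\big[g'(Q)\varphi'+\varphi f''(Q)Q'\big]|v|^2+\mathcal B(v),$$
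where
$$\mathcal B(v)=\frac12\iint|K'(x-y)|\,|\varphi(x)-\varphi(y)|\,v(x)\overline{v(y)}\,dx\,dy .$$
The bracket is at least $2\alpha(6+c)\varphi$, because $f'(Q)\le\min(Q,\frac14)$ and $|f''(Q)Q'|\le\mu Q$.

In terms of $\varphi^{1/2}v$, the kernel of $\mathcal B$ is $|K'(x-y)|\,|\sinh\alpha(x-y)|$ plus a remainder. The remainder is dominated by an integrable function of $x-y$, and it tends to zero as $|x|\to\infty$ with $x-y$ fixed. It therefore defines a compact operator. Moreover,
$$\int|K'(x)\sinh\alpha x|\,dx=\alpha\big(6-a(i\alpha)\big).\tag{15}$$

Thus $\mathcal A+b_0$ is dissipative up to a compact operator, where $b_0=\alpha(c+a(i\alpha))>0$. Also, $\mathcal A$ is a transport operator with nonvanishing speed plus a term of order $1/2$. So it generates a semigroup, with domain $X^1$. Compact perturbations preserve the essential growth bound, which is therefore at most $-b_0$.

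By the theory of quasi-compact semigroups [19, Sections IV.2 and V.3], decay in $X^0$ on the range of $\Pi$ follows once we find the eigenvalues with $\operatorname{Re}\lambda\ge0$.

**Eigenfunctions are localized.** Let $\mathcal Av=\lambda v$ with $\operatorname{Re}\lambda\ge0$. Then $v\in X^j$ for all $j$. The function $h=f'(Q)v$ and its derivatives decay exponentially at both ends. On the line $\operatorname{Im}k=\alpha$,
$$\hat v=\frac{k\hat h}{\Omega(k)+i\lambda},\qquad\Omega(k)=k\big(c+a(k)\big).$$
For real $k$ and $0<\alpha'\le\alpha$, formula (15) gives
$$\operatorname{Im}\Omega(k+i\alpha')=\alpha'(6+c)-\int|K'(x)\sinh\alpha'x|\cos kx\,dx\ge\alpha'\big(c+a(i\alpha')\big)>0 .$$
So the line can be moved down towards the real axis. If $\operatorname{Re}\lambda>0$, this gives $v\in H^2$.

If $\lambda=i\tau$, the denominator has one simple real zero $k_\tau$, because $\Omega'\ge c$. Following Agmon [20], we note that $\int v\bar h=\int f'(Q)|v|^2$ is real. Hence
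$$0=\operatorname{Im}\int\frac{k|\hat h|^2}{\Omega-\tau+i0}\,dk=-\frac{\pi k_\tau|\hat h(k_\tau)|^2}{\Omega'(k_\tau)} .$$
The numerator of $\hat v$ vanishes at $k_\tau$, so again $v\in H^2$.

**Only zero is an eigenvalue.** Suppose first that $\operatorname{Re}\lambda>0$. Pairing the equation with $Q$ and with $\mathcal Lv$ gives $\langle v,Q\rangle=0$ and $\langle\mathcal Lv,v\rangle=0$. By (14), $v$ is a multiple of $Q'$. Then $\lambda v=0$, so $v=0$.

Suppose next that $\lambda\ne0$ is imaginary. The function $w=\mathcal Lv$ satisfies $\mathcal Lw'=\lambda w$, so the left side in Lemma 6 vanishes. Hence $w$ is a multiple of $Q$. Then $\lambda w=\mathcal Lw'=0$, and $\lambda v=w'=0$.

For $\lambda=0$, the eigenfunctions are the multiples of $Q'$, and $\mathcal AZ=-Q'$. The Jordan chain stops there, because $\langle\mathcal Av,Q\rangle=0$ for all $v\in X^1$, while $\langle Z,Q\rangle>0$.

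This proves decay in $X^0$. For large $\lambda_0$, the first-order elliptic operator $\lambda_0-\mathcal A$ maps $X^{j+1}$ isomorphically onto $X^j$ for $j=-1,-2$. It commutes with the semigroup and with $\Pi$, so the decay transfers to $X^{-2}$. ∎

### 4.2 Orbital stability

Put
$$P(u)=\frac12\|u\|_2^2,\qquad E(u)=\frac12\langle(A+c)u,u\rangle-\int\Big(\frac{u^3}6-\frac{u^4}{12}\Big).$$
Disturbances that are small in $L^2$ may contain tall narrow spikes. The next lemma allows for them.

**Lemma 8.** *There is $\kappa_1>0$ such that, if $v\perp Q'$ and $\|v\|_2$ is small,*
$$\kappa_1\big(\|v\|_2^2+\|v\|_4^4\big)\le E(Q+v)-E(Q)+C\langle v,Q\rangle^2 .\tag{16}$$

*Proof.* Since $|1-2Q|\le1$,
$$E(Q+v)-E(Q)\ge\tfrac12\langle\mathcal Lv,v\rangle+\int\Big(\tfrac1{12}v^4-\tfrac16|v|^3\Big).$$
Fix a small $\eta>0$, and let $v_2=v\mathbf 1_{|v|>\eta}$ and $v_1=v-v_2$. Then $\|v_2\|_{4/3}\le\eta^{-1/2}\|v\|_2^{3/2}$.

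Convolution with $K\in L^{4/3}$ maps $L^2$ to $L^4$. So the terms of $\langle K*v,v\rangle$ that contain $v_2$ are $o(\|v\|_2^2)$. Likewise $\langle v_2,Q\rangle$ and $\langle v_2,Q'\rangle$ are $o(\|v\|_2)$.

Using $g'\ge23/4$ and $\frac16|v_2|^3\le\frac16v_2^2+\frac1{24}v_2^4$, we obtain the lower bound
$$\tfrac12\langle\mathcal Lv_1,v_1\rangle-\tfrac\eta6\|v_1\|_2^2+2\|v_2\|_2^2+\tfrac1{24}\|v\|_4^4-o(\|v\|_2^2).$$
Now apply (14) to $v_1$. ∎

For solutions of (13), the inequality $f'\le1/4$ and the limit $a(k)\to6$ give
$$\frac{dP}{dt}\le0,\qquad\frac d{dt}(E-P)\le\nu\int\Big(\tfrac54u_x^2-u_xAu_x\Big)\le C\nu P .\tag{17}$$

We may assume $\delta>0$. Take $\nu\le\delta$ and $0\le t\le\delta/\nu$, and put $D=P(u^\nu)-P(Q)$. By (17),
$$D\le C\delta,\qquad E(u^\nu)-E(Q)\le D+C\delta .$$

While $u^\nu$ is $L^2$-close to the translates of $Q$, write it, after translation, as $Q+v$ with $v\perp Q'$. Then $D=\langle v,Q\rangle+\frac12\|v\|_2^2$ is small, and (16) gives
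$$\tfrac{\kappa_1}2\big(\|v\|_2^2+\|v\|_4^4\big)\le D+CD^2+C\delta\le C\delta .\tag{18}$$
In the last step we used that $D+CD^2\le2\max(D,0)$ for small $|D|$. By continuity in time, (18) holds on all of $[0,\delta/\nu]$.

### 4.3 Convergence to a solitary wave

Since $\langle Z,Q\rangle>0$, the implicit function theorem gives a new decomposition
$$u^\nu(t,x+y(t))=\tilde Q(x)+v(t,x),\qquad\tilde Q=Q_{\tilde c(t)},\qquad v\perp Q,\ Q' .$$
By (18), $|\tilde c-c|+\|v\|_2+\|v\|_4^2\le C\sqrt\delta$. With $\tilde Z=\partial_{\tilde c}\tilde Q$, the disturbance satisfies
$$v_t=\partial_x\big[(A+\dot y)v-f(\tilde Q+v)+f(\tilde Q)\big]+(\dot y-\tilde c)\tilde Q'-\dot{\tilde c}\,\tilde Z+\nu(v+\tilde Q)_{xx}.\tag{19}$$
Pairing (19) with $Q$ and $Q'$ gives
$$|\dot y-\tilde c|+|\dot{\tilde c}|\le C\big(\|e^{-\alpha|x|}v\|_2+\nu\big).\tag{20}$$
In particular $|\dot y-c|\le C\sqrt\delta$.

Assume now that $e^{\alpha x}u_0\in L^2$. We first use the linear decay with a loss of two derivatives, and then recover them by a damping estimate, in the manner of Mascia and Zumbrun [21].

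**Estimate with loss.** Write (19) as
$$v_t=\mathcal Av+(\dot y-\tilde c)Q'-\dot{\tilde c}Z+F .$$
The embedding $L^1\subset H^{-1}$ gives
$$|\partial_x(v^2)|_{-2}+|\partial_x(v^3)|_{-2}\le C\big(\|v\|_2+\|v\|_4^2\big)|v|_0 ,$$
and the same bound holds with the smooth coefficient $f''(\tilde Q)$ in front of $v^2$. Every other term of $F$ contains a factor $\dot y-c$ or $\nu$, or the difference of a profile at speeds $\tilde c$ and $c$. With (20), we get $|F|_{-2}\le C(\sqrt\delta\,|v|_0+\nu)$.

The projection $\Pi$ annihilates $Q'$ and $Z$. The two orthogonality conditions determine $v-\Pi v$ from $\Pi v$, so $|v|_{-2}\le C|\Pi v|_{-2}$. Lemma 7 then gives
$$|v(t)|_{-2}\le Ce^{-b_1t}|v(0)|_0+C\int_0^te^{-b_1(t-s)}\big(\sqrt\delta\,|v(s)|_0+\nu\big)\,ds .\tag{21}$$

**Damping estimate.** Multiply (19) by $\varphi v$ and integrate. Write $f'$ and $f''$ for their values at $\tilde Q$. The square bracket in (19) contributes
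$$\mathcal B(v)+\int\Big[-\frac{6+\dot y}2\varphi'v^2+\frac{\varphi'f'-\varphi f''\tilde Q'}2v^2+\frac{\varphi'f''+\varphi\tilde Q'}3v^3-\frac{\varphi'}4v^4\Big].$$
For small $\delta$ we have $\varphi|\tilde Q'|\le\varphi'/2$. Also $f'\le\frac14$, $|f''|\le1$ and $\frac12|v|^3-\frac14v^4\le\frac14v^2$. The integral is therefore at most
$$\Big(\frac58-\frac{6+\dot y}2\Big)\int\varphi'v^2\le-4\alpha\int\varphi v^2 .$$

In terms of $e^{\alpha x}v$, the kernel of $\mathcal B$ is $O(|x-y|^{-1/2})$ near the diagonal. Away from the diagonal it is smooth, with exponentially decaying derivatives. Cutting it off near the diagonal gives
$$\mathcal B(v)\le\eta|v|_0^2+C_\eta|v|_{-2}^2\qquad\text{for every }\eta>0 .$$

By (20), the modulation terms contribute at most $C(|v|_0+\nu)|v|_{-2}$. The viscous terms contribute at most $C\nu(|v|_0^2+|v|_0)$. Hence
$$\frac d{dt}\int\varphi v^2\le-2\alpha\int\varphi v^2+C|v|_{-2}^2+C\nu^2 .\tag{22}$$

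*Proof of Theorem 2.* Choose $0<b<\min(b_1,\alpha)$ and put
$$M(t)=\sup_{s\le t}\frac{|v(s)|_0}{e^{-bs}|v(0)|_0+\nu}.$$
Inserting (21) in (22) gives $M\le C(1+\sqrt\delta\,M)$. So $M\le2C$ when $\delta_0$ is small. Together with (20), this yields
$$|v(t)|_0+|\dot y-\tilde c|+|\dot{\tilde c}|\le C\big(e^{-bt}|v(0)|_0+\nu\big),\qquad0\le t\le\delta/\nu .\tag{23}$$
Here $v(0)$ does not depend on $\nu$.

Now let $\nu\to0$ along the sequence that defines $u$. By (20), the functions $y$ and $\tilde c$ are uniformly Lipschitz, so a subsequence converges locally uniformly. This step does not need the weighted hypothesis. Weak lower semicontinuity of the norms gives the first assertion of the theorem.

Under the weighted hypothesis, (23) passes to the limit with $\nu=0$, for all $t\ge0$. Then $\tilde c(t)\to c_+$ and $y(t)-c_+t\to y_+$, both with error $O(e^{-bt})$. Replacing $\tilde c(t)$ by $c_+$ and $y(t)$ by $c_+t+y_+$ gives the second assertion. ∎

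## 5. Conclusions

In this work we compared the CV-Whitham and Gardner equations with negative cubic nonlinearity by rigorous methods. Their supercritical solitary waves have exactly the same range of speeds and the same limiting amplitude. At a given speed, the CV-Whitham wave is the taller one. Every wave of the family, from the KdV regime to the table-top regime, is asymptotically stable. This accounts for the persistence of the thick solitons seen in [1]. Theorem 1 was proved for every $\epsilon\in(0,1]$, so by rescaling it also covers all $\beta\le-1$, with limiting amplitude $1/|\beta|$ and limiting speed $1/(6|\beta|)$.

We have not treated data far from a solitary wave, or the breathers observed for positive cubic nonlinearity. After breaking, we do not prove that the vanishing viscosity limit is unique or that it solves (2) in the sense of distributions. The estimates (18) and (23) hold for the viscous solutions themselves, with constants independent of $\nu$, and do not depend on these two questions.
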